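# Relaxation of the mean field in exact $\Phi^4$ theory in $1+1$ dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the late-time evolution of the condensate $\phi(t)=\langle\Phi\rangle$ in the $\Phi^4$ model in $1+1$ dimensions, for the symmetric and the double well potential, starting from displaced Gaussian states. The continuum theory is treated without truncation. We prove that for every $\lambda>0$ and every $m^2$ the Hamiltonian in a Dirichlet box has neither degenerate levels nor degenerate level differences, except for countably many lengths $L$. As a consequence the time average of the mean field vanishes, and its mean square is $O(L^{-1/2})$ for pure and exponentially small in $L$ for thermal initial states. So the dissipation and the approach to $\phi=0$ seen in two-loop 2PPI simulations are properties of the exact theory, if the limit of long times is taken first. In infinite volume we prove a bound on the continuation of $\phi(t)$ to complex initial amplitudes. It implies that an oscillation whose frequency depends on the amplitude is damped exponentially, and it gives a lower bound on the rate.

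## I. Introduction

The $\Phi^4$ model in $1+1$ dimensions has long served as a testing ground for nonequilibrium quantum field theory. Baacke and Heinen [1] followed the evolution of a condensate in the two-loop 2PPI approximation. For the symmetric potential they found more dissipation than in the Hartree approximation, but could not tell whether it stops at late times. For the double well they saw the mean field move to zero, as the absence of symmetry breaking at nonzero temperature suggests. The $1/N$ expansion of the 2PI action [2] also restores the symmetry, while the bare vertex approximation does not do so at low energy densities [3,4]. Hamiltonian truncation [5] and simulations on small lattices [6] have since given controlled numerical results for limited times and sizes. We know of no proof of either effect in the exact theory.

The fate of such oscillations is disputed in a wider context as well. Delfino and Sorba [7] have argued that one-point functions can oscillate forever after a homogeneous quench. Calculations for spin chains [8,9] point to an eventual decay.

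Exact statements about long times are provided by the theory of equilibration [10]. They require that the differences of energy levels be nondegenerate, and that the initial state be spread over many levels. The second property has been established for clustering states of lattice systems [11]. The first is known for spin Hamiltonians with generic coefficients [12,13]; Ref. [13] even excludes resonances of all orders, and names field theories among the open cases. Shiraishi [14] obtains it, together with thermalization, for an XX chain with a specially constructed perturbation whose strength vanishes with the volume. These arguments rely on adjustable couplings and on a Hilbert space of finite dimension.

In this paper we establish both properties for the continuum $\Phi^4$ theory at arbitrary fixed couplings, and deduce the relaxation of the mean field, Eq. (4.1). To our knowledge this is the first such proof for an interacting relativistic field theory. Removing resonances in perturbation theory and then continuing analytically is a known strategy [12,15]. The first-order formula we need is the quantum version of the normal form of the classical wave equation [16]. The new element is the use of the logarithmic running of the mass, which lets us vary nothing but the length of the box. We also treat the infinite volume, where causality leads to the bound (5.8) on the damping rate.

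The paper is organized in the following way. Section II defines the model and lists the known results that we use. Section III deals with the energy levels, and section IV with the long-time average in a box. Section V treats the infinite volume. In section VI we discuss the results for the two potentials, and section VII contains our conclusions. Two appendices supply technical steps.

## II. Formulation of the model

On an interval of length $L$, with $\Phi(0)=\Phi(L)=0$, the Hamiltonian is, up to a constant,

$$
H_L=\int_0^L\!dx\left[\tfrac12\Pi^2+\tfrac12(\partial_x\Phi)^2+\tfrac12m^2:\!\Phi^2\!:_\mu+\frac{\lambda}{24}:\!\Phi^4\!:_\mu\right].\tag{2.1}
$$

Here $\lambda>0$, and $m^2$ has either sign. Normal ordering subtracts the infinite-volume tadpole of mass $\mu$, so the counterterm is local and independent of $L$, as in Ref. [1]. A change $\mu\to\mu'$ is compensated by

$$
m^2\to m^2+\frac{\lambda}{4\pi}\ln\frac{\mu}{\mu'}\;.\tag{2.2}
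$$

We fix a unit of length and write $\Phi=a\zeta+\chi$, where $a$ is the initial amplitude. The profile is $\zeta(x)=\zeta_0(x)\zeta_0(L-x)$, with $\zeta_0$ smooth, $\zeta_0(0)=0$ and $\zeta_0=1$ for $x\ge1$. Let $H_0$ be the free Hamiltonian of $\chi$ with any mass $m_0>0$, and $\omega$ its one-particle energy. The initial state $\rho$ is the vacuum of $H_0$, as in Ref. [1], or its Gibbs state at a temperature $T_0>0$, as in Refs. [3,4].

Ordering with respect to $H_0$ and adjusting the additive constant, we have

$$
H_L=H_0+V,\qquad V=\sum_{k=1}^4\int dx\,c_k(x):\!\chi^k(x)\!:\;,\tag{2.3}
$$

with $c_4=\lambda/24$, $c_3=\lambda a\zeta/6$ and

$$
c_2=\tfrac12(m^2-m_0^2)+\tfrac{\lambda}{4}(a^2\zeta^2+d),\qquad
c_1=a(m^2\zeta-\zeta'')+\tfrac{\lambda}{6}a^3\zeta^3+\tfrac{\lambda}{2}a\zeta d\;.
$$

The function $d(x)$ is the difference of the two tadpoles. By the method of images it is bounded apart from logarithmic singularities at the walls. Its $L^p$ norms on unit intervals are therefore bounded uniformly in $L\geq 2$, for every $p<\infty$.

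We will use four published results. In them $H_0$ is a free Hamiltonian on the line or in a Dirichlet box; in a box of fixed length $m_0=0$ is allowed. The interaction has the form (2.3) on a bounded interval $\Lambda$, with constant $c_4>0$ and the other coefficients in every $L^p$, $p<\infty$.

(i) In the Schrödinger representation $V$ and $e^{-V}$ belong to every $L^p$, $p<\infty$. So do their Euclidean counterparts on a bounded time interval. The operator $H=H_0+V$ is essentially self-adjoint on $D(H_0)\cap D(V)$, its semigroup is given by the Feynman–Kac–Nelson formula, and its eigenvectors belong to every such $L^p$ [17].

(ii) One has $H\ge-C(1+|\Lambda|)$. The constant depends only on $m_0$, $c_4$, and the $L^p$ norms of the other coefficients on unit intervals [17,18].

(iii) If $O$ is localized in an interval, then $O(t)=e^{iHt}Oe^{-iHt}$ is localized within a distance $|t|$ of it. It does not depend on the part of $V$ outside this region [19].

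(iv) In the vacuum of $H_0$, the connected correlation of bounded operators $O,O'$ localized a distance $r$ apart is at most $e^{-m_0r}\|O\|\|O'\|$ [20].

Below, $C$ and $c$ are positive constants which may change from line to line. They do not depend on $t$ or, in section IV and Appendix B, on $L$. Applying (ii) to $2V$ gives

$$
H\ge\tfrac12H_0-C(1+|\Lambda|)\;.\tag{2.4}
$$

In particular $H_L$ has compact resolvent, because $H_0$ does in a box.

To define the mean field we take a smooth $f\ge0$ supported inside $(0,1)$, with $\int f=1$. We put $f_j(x)=f(x-j+1)$ and $\phi_j(t)=\langle\Phi(f_j)\rangle_t$. In terms of creation and annihilation operators and $v_j=(2\omega)^{-1/2}f_j$,

$$
\chi(f_j)^2\le4\,b^\dagger(v_j)b(v_j)+2\|v_j\|^2\;.
$$

The $f_j$ are orthogonal, so $\sum_jb^\dagger(v_j)b(v_j)\le\|f\|^2H_0/2m_0^2$. Summing over the cells in $\Lambda$ and using (2.4), we obtain

$$
\sum_j\Phi(f_j)^2\le C\left[H+C(1+|\Lambda|)\right].\tag{2.5}
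$$

## III. The energy levels

Let $E_\alpha$ be the eigenvalues of $H_L$, repeated according to multiplicity. We will prove the following.

*For every $\lambda>0$ and every real $m^2$ there is a countable set of lengths outside of which*

$$
E_\alpha+E_\beta=E_\gamma+E_\delta\quad\Longrightarrow\quad\{\alpha,\beta\}=\{\gamma,\delta\}\;.\tag{3.1}
$$

Repeated labels are allowed, so (3.1) includes the absence of degenerate levels. We call $E_\alpha+E_\beta-E_\gamma-E_\delta$ a nontrivial combination if the two unordered pairs differ.

### A. Rescaling

We set $x=\ell\xi$ with $\ell=L/\pi$. The reference mass becomes $\mu\ell$, and we change it to $1$ by means of (2.2). Up to a constant, $\ell H_L$ is then

$$
K(u,w)=K_0+wA+uB,\qquad A=\frac12\int_0^\pi\! d\xi:\!\Phi^2\!:_1,\qquad B=\frac1{24}\int_0^\pi\! d\xi:\!\Phi^4\!:_1\;.\tag{3.2}
$$

Here $K_0=\sum_{j\ge1}jN_j$ is the massless free Hamiltonian. The operators $K_0$, $A$ and $B$ contain no parameter. As $L$ varies, the point $(u,w)$ moves along the curve

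$$
u=\lambda\ell^2,\qquad w(u)=u\left(\eta+\frac{\ln u}{8\pi}\right),\qquad \eta=\frac{m^2}{\lambda}+\frac1{8\pi}\ln\frac{\mu^2}{\lambda}\;.\tag{3.3}
$$

For the rest of this section $E_\alpha$ denotes the eigenvalues of $K$. In Appendix A we show that $S(u,w)=e^{-K(u,w)}$ has two properties, both in the operator norm:

- It is holomorphic for $\mathrm{Re}\,u>0$ and all $w$.
- For some $\epsilon>0$ it is infinitely differentiable on $0\le u\le1$, $|w|<\epsilon$, and holomorphic in $w$ there.

### B. The first order in the coupling

We leave the curve for the moment and fix a small transcendental number $w>0$. The levels of $K(0,w)$ are $\sum_jN_j\omega_j$ plus a constant, with $\omega_j=\sqrt{j^2+w}$.

The $j^2+w$ are distinct irreducible polynomials in $w$. By the standard theorem on multiquadratic field extensions, the products of distinct $\omega_j$, including the empty product, are linearly independent over $\mathbb Q(w)$. Partial fractions show that the $\omega_j^{-2}$ are independent over $\mathbb Q$. Hence each of the two families

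$$
\{\omega_j\}\qquad\text{and}\qquad\{(\omega_i\omega_j)^{-1}:i\le j\}\tag{3.4}
$$

is linearly independent over $\mathbb Q$.

In particular the free levels are simple. They are therefore smooth in $u\ge0$ near $u=0$, with slope $\langle N|B|N\rangle$. The modes $e_j=\sqrt{2/\pi}\sin j\xi$ satisfy $\int e_i^2e_j^2=(2+\delta_{ij})/2\pi$, and so

$$
\langle N|B|N\rangle=\frac1{32\pi}\sum_{i,j}(4-\delta_{ij})\frac{N_iN_j}{\omega_i\omega_j}+\text{terms of degree}\le1\text{ in }N\;.\tag{3.5}
$$

The change of normal ordering contributes only to the last terms.

Suppose that a combination vanishes at $u=0$. By (3.4) the occupation numbers obey $N^\alpha+N^\beta=N^\gamma+N^\delta$. Put $X=N^\gamma-N^\alpha$ and $Y=N^\delta-N^\alpha$, so that $N^\beta=N^\alpha+X+Y$. The terms of degree $\le 1$ cancel, and the slope of the combination is

$$
\frac1{32\pi}\sum_{i,j}(4-\delta_{ij})\frac{X_iY_j+X_jY_i}{\omega_i\omega_j}\;.\tag{3.6}
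$$

By (3.4) this vanishes only if $X_iY_j+X_jY_i=0$ for all $i,j$. If some $X_i\ne0$, the case $j=i$ gives $Y_i=0$, and the other cases then give $Y=0$. So $X=0$ or $Y=0$, and the combination is trivial.

Thus, for this $w$, every nontrivial combination has at most a simple zero at $u=0$.

### C. Small boxes

Fix an integer $n\geq 1$. Near $(u,w)=(0,0)$ a constant, finite number of levels lie below $n+\frac12$. Let

$$
R_n(u,w)=\prod_{\{\alpha,\beta\}\ne\{\gamma,\delta\}}\left(E_\alpha+E_\beta-E_\gamma-E_\delta\right)\tag{3.7}
$$

be the product of all their nontrivial combinations. It is symmetric in these levels, and hence a polynomial in the power sums

$$
\sum_\alpha E_\alpha^k=\mathrm{Tr}\oint\frac{dz}{2\pi i}\,\frac{(-\ln z)^k}{z-S(u,w)}\;.
$$

The contour is the circle with diameter $[e^{-n-1/2},2]$. It follows that $R_n$ is smooth near the origin for $u\ge0$, and holomorphic in $w$.

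By the previous subsection some derivative $\partial_u^kR_n(0,w)$ is nonzero at a small transcendental $w$. Being holomorphic in $w$, this derivative cannot vanish to all orders at $w=0$. So the Taylor series of $R_n$ at the origin is not zero.

Let $P(u,w)$ be its lowest nonvanishing homogeneous part, of degree $D$. On the curve (3.3), Taylor's theorem gives

$$
R_n(u,w(u))=u^D\left[P\!\left(1,\eta+\frac{\ln u}{8\pi}\right)+O\!\left(u|\ln u|^{D+1}\right)\right].\tag{3.8}
$$

The first term is a nonzero polynomial in $\ln u$. It stays away from zero as $u\to0$, whatever the value of $\eta$, while the second term tends to zero. Hence $R_n\ne0$ on the curve for all sufficiently small $u>0$. No convergence of the perturbation series is needed for this.

### D. Boxes of any length

Along the curve $S$ is an analytic family of compact self-adjoint operators. By Rellich's theorem [21], the levels below any given energy are locally described by finitely many analytic functions of $u$, with analytic normalized eigenvectors $\psi(u)$. Such a branch $E(u)$ can be continued as long as it remains bounded.

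The Hellmann–Feynman formula, justified in Appendix A, gives for $u+s>0$

$$
E+sE'=\langle\psi|K(u+s,w+sw')|\psi\rangle\ge-\ln\|S(u+s,w+sw')\|\;,\tag{3.9}
$$

where a prime denotes $d/du$. Taking $s=\pm u/2$ we find $|E'|\le C(|E|+1)$ on compact subsets of $(0,\infty)$. So every branch extends to all $u>0$, and the branches $E_\alpha(u)$ list the full spectrum, with multiplicities, at every $u$.

Next we take $s=\sqrt u$. The argument of $S$ in (3.9) then tends to the origin as $u\to0$, where $\|S\|=1$. For small $u$ we thus have $E+\sqrt u\,E'\ge-1$. This says that $(E+1)e^{2\sqrt u}$ is nondecreasing. Every branch therefore stays bounded as $u\to0$.

Any four branches consequently lie below some $n+\frac12$ for small $u$. By (3.8) a nontrivial combination of them does not vanish identically. It is analytic on $(0,\infty)$, so it has only countably many zeros. There are countably many combinations, and (3.1) is proved.

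## IV. The long-time average in a box

We denote the average over $0\le t<\infty$ by a bar, and assume $a\neq0$; for $a=0$ the mean field vanishes by symmetry. The main result is the following.

*For every $\lambda>0$, $m^2$, $m_0>0$ and $a\ne0$, and for all large $L$ outside the countable set of section III,*

$$
\overline{\phi_j}=0,\qquad\frac1L\sum_j\overline{\phi_j^2}\le\varepsilon_L,\qquad
\varepsilon_L=\begin{cases}CL^{-1/2},&T_0=0,\\[2pt] Ce^{-cL},&T_0>0.\end{cases}\tag{4.1}
$$

*Moreover, the expectation value of any bounded observable $O$ has a variance in time of at most $\varepsilon_L\|O\|^2$. Its average is zero if $O$ is odd under $\Phi\to-\Phi$.*

To derive this we write

$$
\langle O\rangle_t=\sum_{\alpha,\beta}\rho_{\alpha\beta}O_{\beta\alpha}e^{-i(E_\alpha-E_\beta)t}\;.\tag{4.2}
$$

The series is the uniform limit of its truncations to the lowest levels. This holds for bounded $O$, and by (2.5) also for $\Phi(f_j)$, since $\rho$ has finite energy. We may therefore average term by term.

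The levels are simple, so only the diagonal terms contribute to the average. For the same reason each eigenvector is even or odd under $\Phi\to-\Phi$. Thus $O_{\alpha\alpha}=0$ for odd $O$, and the average vanishes.

By (3.1) the frequencies with $\alpha\ne\beta$ are all different. We put $p_\alpha=\rho_{\alpha\alpha}$ and use $|\rho_{\alpha\beta}|^2\le p_\alpha p_\beta\le(p_\alpha^2+p_\beta^2)/2$. As in Ref. [10], the variance in time is

$$
\sum_{\alpha\ne\beta}|\rho_{\alpha\beta}|^2|O_{\alpha\beta}|^2\le\sum_\alpha p_\alpha^2\,\big\|O|\alpha\rangle\big\|^2\;.\tag{4.3}
$$

For bounded $O$ this is at most $\|O\|^2\sum p_\alpha^2$. For the mean field, (2.5) gives

$$
\frac1L\sum_j\overline{\phi_j^2}\le\frac CL\sum_\alpha p_\alpha^2\,(E_\alpha+CL)\;.\tag{4.4}
$$

For $T_0>0$ we have $p_\alpha\le\|\rho\|=\prod(1-e^{-\omega/T_0})$, where the product runs over the modes of $H_0$. At least $L-1$ of them have $\omega^2\le m_0^2+\pi^2$, so $\|\rho\|\le Ce^{-cL}$. The thermal tadpole and the free energy per length stored in the modes are bounded, so $\sum p_\alpha E_\alpha\le CL$. This proves the thermal case.

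For $T_0=0$ the state $|0\rangle$ is annihilated by $H_0$, and

$$
\sum_\alpha p_\alpha E_\alpha^2=\big\|V|0\rangle\big\|^2=\sum_kk!\int\! dx\,dy\;c_k(x)\,G(x,y)^k\,c_k(y)\le CL\;.\tag{4.5}
$$

Here the equal-time Dirichlet propagator $G\ge0$ is bounded by the one on the line, all powers of which are integrable, and $\|c_k\|_2^2\le CL$. In Appendix B we show that

$$
\sum_\alpha p_\alpha^2\le CL^{-1/2}\;.\tag{4.6}
$$

The right-hand side of (4.4) is at most $C\sum p_\alpha^2+(C/L)\sum p_\alpha|E_\alpha|$. By (4.6) and (4.5) both terms are $O(L^{-1/2})$, which completes the proof.

## V. Damping in infinite volume

We now work on the line, with $\zeta=1$ and $T_0=0$. The state is homogeneous. We regard the mean field $\phi(t;a)$ as a function of the initial amplitude, at fixed $m_0$.

### A. Complex amplitudes

Here it is convenient to use (2.3) with $\Phi=\chi$ and to put the displacement into the state. By (iii), $\Phi(f,t)$ is localized in $\Lambda=[-t,t+1]$ and can be computed with the interaction restricted to $\Lambda$.

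Let $g$ equal $1$ on $\Lambda$ and fall linearly to zero over a unit distance. Put $v=(\omega/2)^{1/2}g$. From $\omega\le m_0+p^2/2m_0$ we get

$$
\nu\equiv\|v\|^2\le m_0t+C\;.\tag{5.1}
$$

The coherent vectors $\psi_z=\exp[zb^\dagger(v)-\nu z^2/2]\,|0\rangle$ are entire in $z$ [22], with norm $\exp[\nu(\mathrm{Im}\,z)^2]$. For real $a$ one has $\psi_a=e^{-ia\Pi(g)}|0\rangle$, which agrees with the initial state on $\Lambda$. So the mean field is the value at $z=a$ of

$$
\phi(t;z)=\langle\psi_{\bar z}|\Phi(f,t)|\psi_z\rangle\;.\tag{5.2}
$$

After normalization $\psi_z$ has mean field $g\,\mathrm{Re}\,z$ and $\langle H_0\rangle=\frac12|z|^2(\|g'\|^2+m_0^2\|g\|^2)$. Its total energy is therefore at most $C(1+t)(1+|z|^4)$. Energy conservation and (2.5) bound $\|\Phi(f,t)\psi_z\|^2/\|\psi_z\|^2$ by an expression of the same form.

The vector $\Phi(f,t)\psi_z$ is thus locally bounded in $z$, and its scalar products with the dense domain of $\Phi(f,t)$ are entire. Hence $\phi(t;z)$ is entire, and

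$$
|\phi(t;z)|\le C(1+t)^{1/2}(1+|z|^2)\exp\left[2(m_0t+C)(\mathrm{Im}\,z)^2\right].\tag{5.3}
$$

For real amplitudes the factor $(1+t)^{1/2}$ can be removed. Enlarge $\Lambda$ and $g$ to cover the light cones of $\lceil t\rceil+1$ adjacent cells. By translation invariance these cells contribute equally to (2.5), whose right-hand side still has an expectation value $O(1+t)$. Hence $\|\Phi(f,t)\psi_a\|\le C(1+a^2)$. We also have $\|\psi_a-\psi_{a'}\|\le\sqrt\nu\,|a-a'|$. For $a,a'$ in a bounded interval this gives

$$
|\phi(t;a)|\le C,\qquad|\phi(t;a)-\phi(t;a')|\le C(1+t)^{1/2}|a-a'|\;.\tag{5.4}
$$

### B. Undamped frequencies

Let

$$
F_\tau(\Omega,a)=\frac1\tau\int_0^\tau dt\,e^{i\Omega t}\phi(t;a)\;.\tag{5.5}
$$

We call $\Omega$ undamped if, for at least one $a$, $F_\tau(\Omega,a)$ does not tend to zero as $\tau\to\infty$.

*The undamped frequencies, for all amplitudes taken together, form a set of Hausdorff dimension at most $1/2$.*

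Fix $\delta>0$ and a bounded interval of amplitudes. Let $\Sigma_\tau$ be the set of $\Omega$ for which $|F_\tau|\ge\delta$ at one of these amplitudes. By (5.4) there is a grid of $O(\sqrt\tau)$ amplitudes such that every $\Omega\in\Sigma_\tau$ has $|F_\tau|\ge\delta/2$ at some grid point.

At each grid point $\int d\Omega\,|F_\tau|^2\le C/\tau$ and $|\partial_\Omega F_\tau|\le C\tau$. So the set where $|F_\tau|\ge\delta/2$ is covered by a bounded number of intervals of length $1/\tau$. Altogether $O(\sqrt\tau)$ such intervals cover $\Sigma_\tau$.

Since $\phi$ is bounded, there is a $q>1$ such that $F_\tau$ changes by less than $\delta$ between $\tau$ and $q\tau$. A frequency with $\limsup|F_\tau|>2\delta$ then lies in $\Sigma_{q^k}$ for infinitely many $k$. For $s>1/2$ the $s$-dimensional measure of these frequencies vanishes, because $\sum_kq^{k(1/2-s)}$ converges. A countable union over $\delta$ and over intervals proves the claim.

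The set contains no interval. An undamped frequency that depends continuously on $a$ must therefore be constant.

### C. The damping rate

Let $a_1,\dots,a_n$ be distinct real zeros of $\phi(t;\cdot)$, and let $h>0$. The function

$$
\frac{\phi(t;z)}{(z-a+2ih)^2}\prod_k\coth\frac{\pi(z-a_k)}{4h}
$$

is holomorphic and bounded on the strip $|\mathrm{Im}\,z|\le h$. On the boundary each $\coth$ has modulus one. The maximum principle for a strip and (5.3) give, for every real $a$,

$$
|\phi(t;a)|\le C_{a,h}(1+t)^{1/2}e^{2m_0h^2t}\prod_k\tanh\frac{\pi|a-a_k|}{4h}\;.\tag{5.6}
$$

So the mean field is small as soon as evolutions with neighbouring amplitudes have run far out of phase.

Eq. (5.6) involves no assumption. To extract a rate, suppose that at late times, on an open interval $J$ of amplitudes, the mean field oscillates in the sense that

$$
\phi(t;a)=\mathcal R(t,a)\left[\cos\theta(t,a)+\kappa(t,a)\right],\qquad \frac{\theta(t,a)}{t}\to\Omega(a)\;.\tag{5.7}
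$$

Here $\theta$ is continuous in $a$ and $\Omega$ is continuously differentiable. The envelope $\mathcal R>0$ and the correction $|\kappa|<1$ are arbitrary.

The sign of $\phi$ alternates as $\theta$ passes successive multiples of $\pi$. Each subinterval $(b,b')$ thus contains at least $t|\Omega(b')-\Omega(b)|/\pi-o(t)$ zeros. We partition $J$, bound the $\tanh$ in (5.6) by its supremum on each piece, let $t\to\infty$, and then refine the partition. For the rate $\Gamma(a)=\liminf_{t\to\infty}[-t^{-1}\ln|\phi(t;a)|]$ the result is

$$
\Gamma(a)\ge\sup_{h>0}\left\{\frac1\pi\int_Jdb\,|\Omega'(b)|\ln\coth\frac{\pi|a-b|}{4h}-2m_0h^2\right\}.\tag{5.8}
$$

Suppose that $|\Omega'|\ge\sigma>0$ on $[a-r,a+r]\subset J$. The series $\ln\coth y=2\sum_{k\,\rm odd}e^{-2ky}/k$ shows that the first term in braces is at least $\sigma h(1-e^{-\pi r/2h})$. Taking $h$ small, we conclude that *$\Gamma(a)>0$ wherever $\Omega'(a)\ne0$*. The choice $h=\sigma/4m_0$ gives

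$$
\Gamma(a)\ge\frac{\sigma^2}{8m_0}\left(1-2e^{-2\pi m_0r/\sigma}\right).\tag{5.9}
$$

## VI. Discussion of the results

### A. The symmetric potential

In Ref. [1] the dissipation seemed to stop for small amplitudes. The choice between a constant and a slowly decreasing late-time amplitude was left open.

In a large box no finite amplitude survives. By (4.1) and Markov's inequality, the spatial mean square $L^{-1}\sum_j\phi_j^2$ exceeds $\sqrt{\varepsilon_L}$ for at most a fraction $\sqrt{\varepsilon_L}$ of the time. This is an effect of the interaction and not of the walls. For $\lambda=0$ and $m^2>0$ every mode keeps its amplitude, and the average in (4.1) tends to $a^2/2$. For every $\lambda>0$ it tends to zero.

In infinite volume, (5.8) excludes both a constant amplitude and a power law for any oscillation of the form (5.7) with $\Omega'(a)\neq0$. This also restricts the persistent oscillations proposed in Ref. [7]: for the present quenches they would have to be exactly isochronous.

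The leading term of (5.9) has a simple interpretation. The initial field, averaged over the backward light cone, has variance $1/4m_0t$ at large $t$. Averaging $e^{i\Omega(a)t}$ over such a spread of amplitudes gives $\exp(-\Omega'^2t/8m_0)$. This is the phase diffusion known from noisy classical systems and from one-dimensional condensates [23]. Eq. (5.8) turns that estimate into an inequality for the exact quantum evolution.

### B. The double well potential

Eq. (4.1) holds for either sign of $m^2$. It covers the parameters of Ref. [1], and also initial values arbitrarily close to the classical minimum, which those simulations could not reach. For the thermal initial states on which the approximations of Refs. [3,4] disagree, the residual mean field is exponentially small in $L$. The statement on bounded observables shows in addition that the two wells are, at most times, almost equally probable.

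The symmetry of the eigenvectors alone would not be enough. An equal superposition of an even and an odd level connected by $\Phi$ oscillates forever. The small mean square requires both (3.1) and the spread of the state over many levels.

The bounds of section V apply here as well. An oscillation around a nonzero constant is treated by applying them to $\phi(t+t_1;a)-\phi(t;a)$ with fixed $t_1$. Eq. (5.4) also provides a test for approximations. Periodic motion with an amplitude-dependent period makes $\partial\phi/\partial a$ grow like $t$, whereas the exact theory allows only $\sqrt t$.

## VII. Summary, conclusions and outlook

We have studied the evolution of a condensate in the untruncated $\Phi^4$ theory in $1+1$ dimensions, at arbitrary coupling and for both signs of $m^2$.

In a Dirichlet box the levels and their differences are nondegenerate for all but countably many lengths. The mean field relaxes to zero in the sense of (4.1), for every initial amplitude. No hypothesis on ergodicity or on the eigenstates enters.

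In infinite volume the mean field obeys (5.3) and (5.6). Undamped frequencies cannot vary continuously with the amplitude. Oscillations of the form (5.7) are damped at least at the rate (5.8).

The limits of these results should be kept in mind. Eq. (4.1) takes $t\to\infty$ before $L\to\infty$ and gives no time scale. It therefore does not say which approximation is accurate in a given time window. Nor does it prove thermalization or the loss of long-range order, since an equal mixture of the two wells also has $\phi=0$. In infinite volume we have not excluded an exactly isochronous oscillation or, as its zero-frequency case, a constant nonzero mean field.

Closing this last gap is the natural next problem. Periodic boundary conditions would require going beyond the first order in section III B, since right- and left-moving modes are degenerate.

## Appendix A: Dependence on the parameters

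Let $\mathbb E$ be the expectation for the massless Euclidean Dirichlet field on $[0,\pi]\times\mathbb R$. Let $\mathcal A$ and $\mathcal B$ be the integrals of $A$ and $B$ over Euclidean times from $0$ to $1$. The Feynman–Kac–Nelson formula reads

$$
\langle F|S(u,w)|F'\rangle=\mathbb E\left[\overline{F(\Phi_0)}\,F'(\Phi_1)\,e^{-w\mathcal A-u\mathcal B}\right].\tag{A.1}
$$

We use it to define $S$ for complex parameters.

The lowest frequency is $1$, so Nelson's hypercontractive estimate [24] gives $\|F(\Phi_0)F'(\Phi_1)\|_q\le\|F\|_2\|F'\|_2$ with $q=2/(1+e^{-1})$. By Hölder's inequality, (A.1) is a bounded linear map from weights in $L^p$, $p=2/(1-e^{-1})$, to bounded operators. It suffices to study the weight in $L^p$.

By (i), $\mathcal A$, $\mathcal B$ and, for $u>0$ and real $w$, the weight itself have moments of all orders. For $(\mathrm{Re}\,u,\mathrm{Re}\,w)$ in a rectangle, the modulus of the weight is bounded by the sum of its values at the corners. This gives holomorphy for $\mathrm{Re}\,u>0$.

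Since $\mathcal A$ is quadratic in a Gaussian field, $e^{\epsilon|\mathcal A|}\in L^{2p}$ for some $\epsilon>0$. For $0\le u\le1$ and $|w|<\epsilon$, the derivatives of the weight are dominated by

$$
|\mathcal A|^l|\mathcal B|^ke^{\epsilon|\mathcal A|}\left(1+e^{-\mathcal B}\right)\in L^p\;.\tag{A.2}
$$

Dominated convergence gives smoothness up to $u=0$, and holomorphy in $w$.

Finally, let $\psi$ be an eigenvector of $K(u,w)$ with $u>0$. By (i), $A\psi$ and $B\psi$ are in $L^2$. Testing the eigenvalue equation against polynomials in the modes, which form a core for $K_0$, shows that $\psi\in D(K_0)$. So $\psi$ is in the domain of every $K(u_1,w_1)$ with $u_1>0$. Along a branch,

$$
[E(u_1)-E(u)]\langle\psi(u_1)|\psi(u)\rangle=\langle\psi(u_1)|\,(u_1-u)B+[w(u_1)-w(u)]A\,|\psi(u)\rangle\;.
$$

Letting $u_1\to u$ gives $E'=\langle\psi|B+w'A|\psi\rangle$, as used in (3.9).

## Appendix B: The spread of the pure initial state

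We prove (4.6) by showing that the state quickly becomes almost orthogonal to its initial value. By symmetry we may take $a>0$. For the cells with $4\le j\le L-3$ we define

$$
O_j=-\sin\left[s\Pi(f_j)\right],\qquad o_j(t)=\langle0|O_j(t)|0\rangle\;.
$$

By (iii), for $|t|\le1$ the operator $O_j(t)$ is localized in $[j-2,j+1]$. It can be computed with $H_j=H_0+V_j$, where $V_j$ is the part of $V$ in this interval. Thus

$$
\dot o_j(t)=-2\,\mathrm{Im}\,\langle0|V_jO_j(t)|0\rangle\;.\tag{B.1}
$$

The vector $e^{is\Pi(f_j)}|0\rangle$ is coherent, and the annihilation part of $\chi$ has the eigenvalue $-sf_j/2$ on it. This gives

$$
\dot o_j(0)=e^{-s^2\langle f_j,\omega f_j\rangle/4}\left[s\int c_1f_j+\frac{\lambda as^3}{24}\int f^3\right].\tag{B.2}
$$

In these cells $c_1$ is uniformly bounded, and so is $\langle f_j,\omega f_j\rangle$. For a sufficiently large fixed $s$ we therefore have $\dot o_j(0)\ge c$, uniformly in $j$ and $L$.

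Next,

$$
\big\|[O_j(t)-O_j]|0\rangle\big\|\le|t|\left(\big\|V_j|0\rangle\big\|+\big\|H_jO_j|0\rangle\big\|\right)\le C|t|\;.\tag{B.3}
$$

Indeed $O_j|0\rangle$ is a combination of two coherent states with displacements $\pm sf_j$. On these the norm of $H_0$ is controlled by finitely many derivatives of $f$. The norm of $V_j$ is bounded as in (4.5), now on an interval of length $3$.

By (B.1)–(B.3) there is a $t_0\in(0,1]$, independent of $j$ and $L$, such that $o_j(t)-o_j(0)\ge ct$ for $0\le t\le t_0$. The mean $\bar Z_t$ of $Z=\sum_jO_j$ in the state $|t\rangle=e^{-iH_Lt}|0\rangle$ thus satisfies $\bar Z_t-\bar Z_0\ge cLt$. By (iv) the variance of $Z$ in this state is at most $CL$. From

$$
(\bar Z_t-\bar Z_0)\langle0|t\rangle=\langle0|(Z-\bar Z_0)|t\rangle-\langle0|(Z-\bar Z_t)|t\rangle
$$

and the Schwarz inequality we obtain

$$
|\langle0|t\rangle|^2\le\min\left(1,\frac{C}{Lt^2}\right),\qquad|t|\le t_0\;.\tag{B.4}
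$$

Now $|\langle0|t\rangle|^2=\sum p_\alpha p_\beta e^{i(E_\alpha-E_\beta)t}$, and the triangle function has a nonnegative Fourier transform. Keeping only the terms with $\alpha=\beta$, we find

$$
\sum_\alpha p_\alpha^2\le\frac1{t_0}\int_{-t_0}^{t_0}dt\left(1-\frac{|t|}{t_0}\right)|\langle0|t\rangle|^2\le\frac C{\sqrt L}\;.
$$
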